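\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\covol}{covol}

\begin{document}

\title[Moment operators and rational rotations]
{Moment operators and rational rotations for continuous-variable designs:
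The case of GKP states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gottesman--Kitaev--Preskill (GKP) states are the continuous-variable
counterparts of stabilizer states. Conrad, Iosue, Burchards and Albert showed
that random GKP states on $n$ modes form a rigged $2$-design. They asked
whether these states form a $3$-design and, if not, by how much they fail.
Conrad and Holm recently proved that they are not a $3$-design.
\par
We determine the size of the failure in every order $t$. For $t\le n+1$ we
write the $t$-th moment as a sum over rational orthogonal matrices and prove
that GKP states form an approximate $t$-design with relative error
$\binom t4 2^{-n}+O(t^9 3^{-n})$. The error is thus exponentially small up to
$t=n+1$, whereas the next moment is infinite. We also prove that for $n\ge2$
the GKP shadow estimator of an observable $A$ has variance at most
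$11\Tr A^2$. Up to the constant, this is the bound that an exact $3$-design
would have given.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A state $t$-design in a finite-dimensional Hilbert space is an ensemble of unit
vectors whose moments up to order $t$ are those of the uniform measure. The
basic example is the set of stabilizer states of $n$ qudits of prime dimension
$p$. It is a $2$-design, and for $p=2$ also a $3$-design. Its higher moments
are known from the work of Gross--Nezami--Walter \cite{GNW}, and they stay away
from the uniform ones. Indeed, as $n\to\infty$, the $t$-th moment of the
squared overlap with a fixed stabilizer state, divided by its uniform value,
tends to
\begin{equation}\label{eq:stabilizer}
\frac1{t!}\prod_{k=0}^{t-2}(p^k+1).
\end{equation}
This number exceeds $1$ for every $t\ge4$.
\par
For the Hilbert space $\rmL^2(\RR^n)$ of $n$ bosonic modes there are no
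$2$-designs made of normalizable states. Iosue--Sharma--Gullans--Albert
\cite{ISGA} proved this and proposed to admit tempered distributions, which
leads to \emph{rigged} designs. The natural substitutes for stabilizer states
are then the GKP states \cite{GKP}, the images of the Dirac comb
$\psi\mapsto\sum_{m\in\ZZ^n}\psi(m)$ under Gaussian unitaries. They are
parametrized by a torus bundle $\cX_n$ over the space
$\Sp_{2n}(\ZZ)\backslash\Sp_{2n}(\RR)$ of symplectic lattices, which carries an
invariant probability measure $\mu$. In this paper we compute all moments of
this ensemble.

\medskip
\paragraph{\textbf{The perspective of designs}}
Write $\Theta_X$ for the distribution attached to $X\in\cX_n$. The $t$-th
\emph{moment operator} $M_t$ is defined by
\begin{equation}\label{eq:defM}
\langle\Phi,M_t\Psi\rangle=\int_{\cX_n}
\ov{\Theta_X^{\otimes t}(\Phi)}\;\Theta_X^{\otimes t}(\Psi)\de\mu(X),
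\qquad \Phi,\Psi\in\cS\big((\RR^n)^t\big),
\end{equation}
provided that the integrals converge. Let $\Pi_t$ be the projection onto the
symmetric tensors in $\rmL^2(\RR^n)^{\otimes t}$. For a rigged $t$-design $M_t$
is a multiple of $\Pi_t$. The model is complex white noise, for which it is
$t!\,\Pi_t$. We say that an ensemble is an \emph{approximate $t$-design with
relative error $\eps$} if
\begin{equation}\label{eq:approx}
(1-\eps)\,t!\,\Pi_t\;\le\;M_t\;\le\;(1+\eps)\,t!\,\Pi_t .
\end{equation}
\par
Conrad--Iosue--Burchards--Albert \cite{CIBA} proved that $\cX_n$ is a rigged
$2$-design and built a shadow tomography protocol on this fact. They left open
whether it is a $3$-design, noting that this would remove a large term from
their variance bound. They also asked about the extent of a possible failure,
and about the implications of higher moment formulas for symplectic lattices.
Conrad--Holm \cite{CH} have since shown that $\cX_n$ is not a $3$-design. We
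address the following questions.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} What is $M_t$ for general $t$?
\item\label{Q2} For which $t$ are GKP states approximate $t$-designs, and with
what error? Does a factor like \eqref{eq:stabilizer} survive as $n\to\infty$?
\item\label{Q3} Does the variance bound expected from a $3$-design hold for GKP
shadows nevertheless?
\end{enumerate}

\medskip
\paragraph{\textbf{The perspective of Siegel transforms}}
Averaging the integrand of \eqref{eq:defM} over a torus fiber leaves a sum over
$t$-tuples of lattice vectors that add up to zero. This is a Siegel transform
in $t-1$ vectors, and its mean is given by a theorem of Weil. The terms of the
mean can be reassembled into a group. Let $\one=(1,\dots,1)\in\ZZ^t$ and put
\[
\cO_t=\{O\in\mathrm O_t(\QQ): O\one=\one\},\qquad
d(O)=[\ZZ^t:\ZZ^t\cap O\ZZ^t].
\]
The group $\cO_t$ acts on $(\RR^n)^t=\RR^t\otimes\RR^n$ by mixing the $t$
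copies. Hence it acts unitarily on $\rmL^2(\RR^n)^{\otimes t}$ by
$R(O)\Psi=\Psi\circ O^{-1}$. The elements with $d(O)=1$ form the group $S_t$ of
permutation matrices. The answer to \ref{Q1} is as follows.

\begin{theorem}\label{thm:moments}
For $1\le t\le n+1$ the integrals \eqref{eq:defM} converge absolutely and
\begin{equation}\label{eq:moments}
M_t=\sum_{O\in\cO_t}d(O)^{-n}\,R(O),
\end{equation}
where the series converges absolutely in operator norm. For $t\ge n+2$ we have
$\int|\Theta_X(\psi)|^{2t}\de\mu=\infty$ for every non-zero
$\psi\in\cS(\RR^n)$.
\end{theorem}

\medskip
\paragraph{\textbf{The main results}}
The permutations contribute $t!\,\Pi_t$ to \eqref{eq:moments}. The remaining
terms are controlled by
\begin{equation}\label{eq:defeps}
\eps_{n,t}=\frac1{t!}\sum_{O\in\cO_t\setminus S_t}d(O)^{-n}.
\end{equation}
This quantity vanishes for $t\le2$. Since the moments diverge at $t=n+2$, one
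might expect it to be large when $t$ is close to $n$. Our main theorem, which
answers \ref{Q2}, shows that it stays exponentially small.

\begin{theorem}\label{thm:design}
Let $3\le t\le n+1$. The smallest $\eps$ for which the GKP ensemble satisfies
\eqref{eq:approx} is $\eps_{n,t}$, and $M_t$ is not a multiple of $\Pi_t$. We
have
\begin{equation}\label{eq:asymp}
\eps_{n,t}=\binom t4\,2^{-n}+O\big(t^9\,3^{-n}\big)
\end{equation}
with an absolute implied constant.
\end{theorem}

Thus every finite moment $M_t$ is Gaussian up to a relative error
$O(n^42^{-n})$, and no analogue of \eqref{eq:stabilizer} survives. In
particular, for any sequence of normalized $\psi_n\in\cS(\RR^n)$ the law of
$|\Theta_X(\psi_n)|^2$ tends to the exponential law of mean one. The
restriction $t\le n+1$ can be circumvented with ancillas, even for a single
mode.

\begin{corollary}\label{cor:ancilla}
There is an absolute constant $C$ with the following property. Let $n,t\ge1$,
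let $0<\eps<1$, and let $N\ge\max\{n,\ t-1,\ \log_2(t^4/\eps)+C\}$. Pairing
$N-n$ modes of a random $N$-mode GKP state with the vacuum gives an ensemble of
distributions on $\RR^n$ that is an approximate $t$-design with relative error
$\eps$.
\end{corollary}

We turn to \ref{Q3}. For an operator $A$ write $A(X)$ for its expectation in
the GKP state $X$, see Section~\ref{sec:shadows}. The protocol of \cite{CIBA}
measures a density operator $\rho$, obtains $X$ with law $\rho(X)\de\mu(X)$,
and estimates $\Tr(\rho A)$ by the unbiased estimator
$\hat A(X)=A(X)-\Tr A$. For $n\ge2$ the variance bound proved there is
\begin{equation}\label{eq:oldbound}
\big(\|c_A\|_1+|\Tr A|\big)^2+f_n\Tr A^2,\qquad
f_n=\frac{4\zeta(n)^2}{\zeta(2n)}\le10,
\end{equation}
where $c_A$ is the characteristic function of $A$. Already for the projection
onto the vacuum one has $\|c_A\|_1=2^n$. We remove this term.

\begin{theorem}\label{thm:shadows}
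Let $n\ge2$. For every density operator $\rho$ and every self-adjoint trace
class operator $A$ on $\rmL^2(\RR^n)$,
\[
\int_{\cX_n}\hat A(X)^2\rho(X)\de\mu(X)\;\le\;(f_n-1)\Tr A^2+2\Tr(\rho A^2)
\;\le\;11\Tr A^2 .
\]
For $n=1$ the integral is infinite whenever $\rho=A$ is the projection onto a
Schwartz function.
\end{theorem}

By the median-of-means argument of \cite{HKP}, the fidelities of $\rho$ with
$k$ given pure states can therefore be estimated to accuracy $\delta$, with
failure probability $\eta$, from $O(\delta^{-2}\log(2k/\eta))$ samples. The
constant depends neither on $n\ge2$ nor on the energy of the states.

\medskip
\paragraph{\textbf{Notes and references}}
The closest earlier work is \cite{CIBA} for $t=2$ and \cite{CH} for $t=3$.
Conrad and Holm also quantify the defect of the third moment, and we claim no
priority for the case $t=3$ of Theorems~\ref{thm:moments}
and~\ref{thm:design}. Their approach rests on the second moment of the
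symplectic Siegel transform, for which see Kelmer--Yu \cite{KY} and Holm--Kim
\cite{HK}. For the higher moments we use Weil's form of the Siegel formula
\cite{Weil}.
\par
Formula \eqref{eq:moments} is a relative of the inner product formula for theta
lifts of Rallis \cite{Rallis}, see also Li \cite{Li}. Over finite fields,
orthogonal matrices fixing $\one$ appear in the same role in \cite{GNW}. The
main new ingredient here is the estimate \eqref{eq:asymp}, which is uniform up
to the edge of convergence. Its proof uses neighbours of lattices in the sense
of Kneser \cite{Kneser}.
\par
The functions $\Theta_X(\psi)$ are Siegel theta functions. The divergence in
Theorem~\ref{thm:moments} comes from their well-known growth in the cusp. See
Marklof--Welsh \cite{MW} and Griffin--Marklof--Osman \cite{GMO} for bounds and
limit laws for theta sums. For qudits of odd prime dimension, a variance bound
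in the spirit of Theorem~\ref{thm:shadows} was obtained by Mao--Yi--Zhu
\cite{MYZ}.

\medskip
\paragraph{\textbf{Organization of the paper}}
In Section~\ref{sec:siegel} we define the ensemble and express its moments as
mean values of Siegel transforms. Section~\ref{sec:count} concerns the series
\eqref{eq:defeps} alone and proves \eqref{eq:asymp}. We combine the two in
Section~\ref{sec:decomp} to obtain Theorems~\ref{thm:moments}
and~\ref{thm:design} and Corollary~\ref{cor:ancilla}.
Theorem~\ref{thm:shadows} is proved in Section~\ref{sec:shadows}.

\section{GKP states and Siegel transforms for the symplectic group}
\label{sec:siegel}

This section has two aims. Lemma~\ref{la:fiber} identifies the fiber average of
the integrand in \eqref{eq:defM} with a Siegel transform, and
Proposition~\ref{prop:mean} gives the mean of such a transform. Throughout,
$e(x)=e^{2\pi ix}$, a dot denotes the Euclidean inner product, and
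$\langle\cdot,\cdot\rangle$ is antilinear in its first argument.

\subsection{The ensemble}
For $z=(q,p)\in\RR^n\times\RR^n$ the displacement operator is
\[
D(z)\psi(x)=e\big(p\cdot x-\tfrac12\,p\cdot q\big)\,\psi(x-q).
\]
With the symplectic form $[z,z']=p\cdot q'-p'\cdot q$ we have
$D(z)D(z')=e([z,z'])D(z')D(z)$. Let $G=\Sp_{2n}(\RR)$ and
$\Gamma=\Sp_{2n}(\ZZ)$. For $g\in G$ there is a unitary operator $\omega(g)$,
unique up to a phase, such that $\omega(g)D(z)\omega(g)^{-1}=D(gz)$. It
preserves the Schwartz space \cite[Chapter~4]{Folland}. We choose the phases
measurably. They cancel in all expressions below.
\par
The GKP state with parameter $X=(g,z)$ is the tempered distribution
\begin{equation}\label{eq:defTheta}
\Theta_{g,z}(\psi)=\sum_{m\in\ZZ^n}\big(D(z)\omega(g)\psi\big)(m).
\end{equation}
Under $\mu$, the element $g$ is Haar distributed in a fundamental domain for
$\Gamma\backslash G$, and $z$ is independent of $g$ and uniform in
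$[0,1)^{2n}$. The stabilizer lattice of this state is $g^{-1}\ZZ^{2n}$. This is
the ensemble of \cite{CIBA}.

\subsection{Fourier expansion in the displacement}
We view a tuple $Z=(z_1,\dots,z_t)$ of points of $\RR^{2n}$ as a pair $(Q,P)$
of $t\times n$ matrices, with columns $Q^1,\dots,Q^n$ and $P^1,\dots,P^n$ in
$\RR^t$. For a subset $U\subset\RR^t$ we write $U^{2n}$ for the set of those
$Z$ whose $2n$ columns all lie in $U$. An alternating form $B$ on a subspace
$U$ defines the $G$-invariant quadratic form
\[
\kappa_B(Z)=\sum_{j=1}^nB(P^j,Q^j),\qquad Z\in U^{2n}.
\]
Let $B_0(a,b)=\frac12\sum_{i<j}(a_ib_j-a_jb_i)$, so that
$\kappa_{B_0}(Z)=\frac12\sum_{i<j}[z_i,z_j]$. We put
$V=\one^\perp\subset\QQ^t$, and $L_U=U\cap\ZZ^t$ for every subspace
$U\subset V$. For $a,b\in L_V$ the identity $(\sum a_i)(\sum b_j)=0$ gives
\begin{equation}\label{eq:parity}
B_0(a,b)\equiv\tfrac12\sum_{i\ne j}a_ib_j\equiv\tfrac12\,a\cdot b\pmod\ZZ .
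\end{equation}
Given $\Phi,\Psi\in\cS((\RR^n)^t)$, consider the Schwartz function
\begin{equation}\label{eq:ambiguity}
\begin{aligned}
W(Z)&=\big\langle\Phi,\big(D(z_1)\otimes\dots\otimes D(z_t)\big)\Psi\big\rangle\\
&=\int_{(\RR^n)^t}\ov{\Phi(x+Q/2)}\,\Psi(x-Q/2)\,e(P\cdot x)\de x .
\end{aligned}
\end{equation}

\begin{lemma}\label{la:fiber}
Let $F=W\cdot e(\kappa_{B_0})$. For all $g\in G$,
\[
\int_{[0,1)^{2n}}\ov{\Theta_{g,z}^{\otimes t}(\Phi)}\;
\Theta_{g,z}^{\otimes t}(\Psi)\de z=\sum_{Z\in L_V^{2n}}F(g^{-1}Z).
\]
In particular the left hand side is a function on $\Gamma\backslash G$.
\end{lemma}

\begin{proof}
Poisson summation in $P$ applied to \eqref{eq:ambiguity} gives
\[
\sum_{Q,P\in\ZZ^{t\times n}}(-1)^{P\cdot Q}\,W(Q,P)
=\sum_{Q,m\in\ZZ^{t\times n}}\ov{\Phi(m+Q)}\,\Psi(m).
\]
We apply this to the images of $\Phi$ and $\Psi$ under
$(D(z)\omega(g))^{\otimes t}$. The commutation rules yield the absolutely
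convergent Fourier expansion
\[
\ov{\Theta_{g,z}^{\otimes t}(\Phi)}\;\Theta_{g,z}^{\otimes t}(\Psi)
=\sum_{Z\in(\ZZ^{2n})^t}(-1)^{P\cdot Q}\,W(g^{-1}Z)\,
e\big([z_1+\dots+z_t,z]\big).
\]
Its constant term in $z$ is the sum over $Z\in L_V^{2n}$. For such $Z$ we have
$(-1)^{P\cdot Q}=e(\kappa_{B_0}(Z))=e(\kappa_{B_0}(g^{-1}Z))$ by
\eqref{eq:parity}.
\end{proof}

\subsection{The mean value formula}
For a rational vector space $U$ let $\Alt(U)$ be the space of rational
alternating forms on $U$. Let $\bbA$ be the ring of adeles of $\QQ$, and let
$\chi$ be the character of $\bbA/\QQ$ that equals $e$ on $\RR$ and is trivial
on $\widehat\ZZ$. We use the following case of the Siegel--Weil formula.

\begin{theorem}[{Weil \cite[Th\'eor\`emes 1 and 5]{Weil}}]\label{thm:weil}
Let $V$ be a rational vector space with $\dim V\le n$, and let $\varphi$ be a
Schwartz--Bruhat function on $V_\bbA^{2n}$. Then
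\[
\int_{\Sp_{2n}(\QQ)\backslash\Sp_{2n}(\bbA)}\sum_{Z\in V^{2n}}
\varphi(g^{-1}Z)\de g
=\sum_{U\subset V}\ \sum_{B\in\Alt(U)}\int_{U_\bbA^{2n}}
\varphi(Z)\,\chi\big(\kappa_B(Z)\big)\de Z ,
\]
and both sides converge absolutely. Here $U$ runs over all rational subspaces,
including $0$ and $V$. The measure $\mathrm dg$ has mass one, and
$U_\bbA^{2n}/U^{2n}$ has volume one.
\end{theorem}

The right hand side is the Siegel Eisenstein series for the split orthogonal
group of $V\oplus V^*$, whose maximal isotropic subspaces correspond to the
pairs $(U,B)$. The condition $\dim V\le n$ is Weil's convergence condition
$2n>2\dim V-2$.
\par
We return to $V=\one^\perp$. For $B\in\Alt(U)$ put
\[
\nu(B)=\big[L_U:\{b\in L_U: B(L_U,b)\subset\ZZ\}\big].
\]
Subspaces of $\RR^t$ always carry their Euclidean measure.

\begin{proposition}\label{prop:mean}
If $t\le n+1$ and $F$ is a Schwartz function on $V_\RR^{2n}$, then
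\[
\int_{\Gamma\backslash G}\sum_{Z\in L_V^{2n}}F(g^{-1}Z)\de g
=\sum_{U\subset V}\ \sum_{B\in\Alt(U)}
\frac{1}{\nu(B)^{n}\covol(L_U)^{2n}}\int_{U_\RR^{2n}}F\,e(\kappa_B)\de Z .
\]
\end{proposition}

\begin{proof}
In Theorem~\ref{thm:weil} let $\varphi$ be the product of $F$ and the indicator
function of $(L_V\otimes\widehat\ZZ)^{2n}$. By strong approximation
$\Sp_{2n}(\QQ)\backslash\Sp_{2n}(\bbA)/\Sp_{2n}(\widehat\ZZ)=\Gamma\backslash G$,
so the two left hand sides agree. The measure on $U_\bbA$ is the product of
$\covol(L_U)^{-1}$ times the Euclidean measure and the measure that gives
$L_U\otimes\widehat\ZZ$ mass one. The finite part of the integral for $(U,B)$
is therefore the $n$-th power of the mean of $\chi(B(a,b))$ over
$a,b\in L_U\otimes\widehat\ZZ$. Averaging first over $a$ shows that this mean
is $\nu(B)^{-1}$.
\end{proof}

For $\dim V=1$ this is Siegel's mean value formula. For $\dim V=2$ it agrees
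with the second moment formula of \cite{HK}.

\section{Counting rational rotations}\label{sec:count}

The goal of this section is the following estimate.

\begin{proposition}\label{prop:count}
For $3\le t\le n+1$ the series \eqref{eq:defeps} converges and satisfies
\eqref{eq:asymp}.
\end{proposition}

The proof is given at the end of the section. It treats one column of $O$ as a
rational point on a sphere, which is where the exponential saving comes from.
The other columns are counted by congruence conditions alone, at the cost of an
absolute constant.

\subsection{Neighbours}
Let $E$ be a positive definite rational quadratic space and let $c\in E$. Put
$h(x)=\frac12(x\cdot x-x\cdot c)$, so that
\begin{equation}\label{eq:h}
h(x+y)=h(x)+h(y)+x\cdot y .
\end{equation}
We call a lattice of full rank in $E$ \emph{admissible} if it is unimodular and
$h$ takes integer values on it. For admissible $N$ and $L$ we put
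$d(N,L)=[L:N\cap L]=[N:N\cap L]$.

\begin{lemma}\label{la:neighbour}
Let $N$ and $L$ be admissible, and let $u\in L$ have order $q$ modulo $N$. Put
$N_u=\{x\in N:x\cdot u\in\ZZ\}$ and $N[u]=N_u+\ZZ u$. Then $N[u]$ is
admissible, it depends only on $N$ and $N+\ZZ u$, and
\[
d(N,L)=q\;d\big(N[u],L\big).
\]
\end{lemma}

\begin{proof}
The lattice $N_u$ is dual to $N+\ZZ u$, so it has index $q$ in $N$. Since
$u\cdot u\in\ZZ$, a multiple $ju$ lies in $N_u$ exactly if $q\mid j$. Hence
$N_u$ also has index $q$ in $N[u]$, and $N[u]$ has covolume one. By
\eqref{eq:h} the function $h$ is integral on $N[u]$, and then so is the inner
product. Thus $N[u]$ is admissible.
\par
Suppose that $u'$ also lies in an admissible lattice and that
$N+\ZZ u'=N+\ZZ u$. Then $N_{u'}=N_u$, and $u'=x+ju$ with $x\in N$ and $j$
prime to $q$. By \eqref{eq:h} we have $j\,x\cdot u\in\ZZ$. Since also
$q\,x\cdot u\in\ZZ$, we get $x\in N_u$. Hence $u'\in N[u]$ and $N[u']=N[u]$.
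\par
Finally, $N\cap L\subset N_u$ because $L$ is integral. So
$N[u]\cap L=(N\cap L)+\ZZ u$, and this lattice contains $N\cap L$ with index
$q$.
\end{proof}

\begin{lemma}\label{la:euler}
If $\dim E\le n$ and $N$ is admissible, then $\sum_L d(N,L)^{-n}\le12$, where
$L$ runs over all admissible lattices.
\end{lemma}

\begin{proof}
We may assume that $k=\dim E\ge1$. For a prime $p$ we first bound the number of
lattices $N[u]$ with $u$ of order $p$ modulo $N$. Such a lattice is determined
by the line in $N/pN$ spanned by $y=pu$, and $y\cdot y\equiv0\pmod{p^2}$.
\par
For odd $p$, the form $y\cdot y$ is a non-zero quadratic polynomial on $N/pN$
and has at most $2p^{k-1}$ zeros. This leaves at most $m_p=2p^{k-1}/(p-1)$
lines. For $p=2$, the value of $y\cdot y$ modulo $4$ depends only on $y$ modulo
$2N$. Choose $a,b\in N$ with $a\cdot b$ odd. The second difference of
$y\mapsto y\cdot y$ in the directions $a$ and $b$ is
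$2a\cdot b\equiv2\pmod4$. Hence for every $y$, one of $y$, $y+a$, $y+b$,
$y+a+b$ has square not divisible by $4$. This leaves at most
$m_2=\frac34\,2^k$ lines.
\par
If $p$ divides $d(N,L)$, then $L$ contains an element $u$ of order $p$ modulo
$N$, and $d(N[u],L)=d(N,L)/p$. The bounds $m_p$ hold for every admissible
lattice. By induction on $d$, there are thus at most $\prod_pm_p^{v_p(d)}$
admissible $L$ with $d(N,L)=d$. Since $n\ge k$, we obtain
\[
\sum_Ld(N,L)^{-n}\le\prod_p\big(1-m_pp^{-k}\big)^{-1}
\le4\prod_{j\ge3}\frac{j(j-1)}{(j+1)(j-2)}=12. \qedhere
\]
\end{proof}

From now on $E=\QQ^t$ and $c=\one$.

\begin{lemma}\label{la:onevector}
Let $t\le n+1$, let $N\subset\QQ^t$ be admissible, and let $r\in\QQ^t$ be a
unit vector of order $q$ modulo $N$. Then the sum of $d(N,L)^{-n}$ over the
admissible lattices $L$ containing $r$ is at most $12\,q^{-n}$.
\end{lemma}

\begin{proof}
For such $L$ we have $d(N,L)=q\,d(N[r],L)$. Both $N[r]$ and $L$ are integral
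and contain the unit vector $r$. So they split orthogonally as $\ZZ r\oplus N'$
and $\ZZ r\oplus L'$. The lattices $N'$ and $L'$ are admissible in $r^\perp$
with respect to the projection of $\one$, and $d(N[r],L)=d(N',L')$. Since
$\dim r^\perp\le n$, Lemma~\ref{la:euler} applies.
\end{proof}

\subsection{Rational unit vectors}
Let $a_t(q)$ be the number of $y\in\ZZ^t$ with $y\cdot y=q^2$ and
$y\cdot\one=q$. It bounds the number of unit vectors $r$ with $r\cdot\one=1$
that have order $q$ modulo $\ZZ^t$.

\begin{lemma}\label{la:sphere}
For $3\le t\le n+1$ we have $\sum_{q\ge3}a_t(q)\,q^{-n}\ll t^9\,3^{-n}$, with
an absolute implied constant.
\end{lemma}

\begin{proof}
Since $q^{-n}\le3^{t-1-n}q^{1-t}$ for $q\ge3$, it suffices to treat $n=t-1$.
Put $m=t-3$, and let $b_m(q)$ be the number of points of $\ZZ^m$ of length at
most $q$. Once $y_4,\dots,y_t$ are fixed, so are $y_1+y_2+y_3$ and
\[
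(2y_1-y_2-y_3)^2+3(y_2-y_3)^2=6(y_1^2+y_2^2+y_3^2)-2(y_1+y_2+y_3)^2\le6q^2 .
\]
By the divisor bound for the form $x^2+3y^2$, this leaves $O(q^{1/2})$ triples
$(y_1,y_2,y_3)$. Hence
\begin{equation}\label{eq:aq}
a_t(q)\,q^{1-t}\ll q^{-3/2}\cdot q^{-m}b_m(q).
\end{equation}
As $b_m(q)\le(3q)^m$, the series converges for each $t$. We may therefore
assume that $t$ is large.
\par
The unit ball of $\RR^m$ has volume at most $(2\pi e/m)^{m/2}$. Placing a unit
cube at each lattice point gives
\[
q^{-m}b_m(q)\le\Big(\sqrt{\frac{2\pi e}{m}}+\frac{\sqrt{2\pi e}}{2q}\Big)^m .
\]
Since $\sqrt{2\pi e}<4.2$, this is at most $4^{-m}$ for $q\ge10$ and large $m$.
By \eqref{eq:aq} the terms with $q\ge10$ contribute $O(4^{-t})$.
\par
A vector $y\in\ZZ^t$ with $y\cdot y=q^2$ is a sum of at most $q^2$ signed
standard basis vectors, so $a_t(q)\le(2t+1)^{q^2}$. The terms with
$3\le q\le9$ thus contribute $O(t^93^{-t}+t^{81}4^{-t})=O(t^93^{-t})$.
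\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
The stabilizer of $\ZZ^t$ in $\cO_t$ is $S_t$. Hence $\eps_{n,t}$ is the sum of
$d(\ZZ^t,L)^{-n}$ over the lattices $L=O\ZZ^t\ne\ZZ^t$ with $O\in\cO_t$. Each
of them is admissible and has an orthonormal basis of vectors $r$ with
$r\cdot\one=1$. We distinguish three cases.
\par
Suppose first that some basis vector has order at least $3$ modulo $\ZZ^t$. By
Lemmas~\ref{la:onevector} and~\ref{la:sphere} these lattices contribute
$O(t^93^{-n})$.
\par
In the other two cases every non-integral basis vector has order $2$. Its
non-zero entries are then $\frac12,\frac12,\frac12,-\frac12$ in some order.
There are $4\binom t4$ such vectors. Let $r$ be one of them that lies in $L$.
\par
If $d(\ZZ^t,L)=2$, then $L=\ZZ^t[r]$ by Lemma~\ref{la:neighbour}, and this
lattice depends only on the support of $r$. Conversely, let $v$ have non-zero
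entries $1,1,-1,-1$ on a given set of four coordinates. The reflection $O$ in
$v^\perp$ lies in $\cO_t$ and satisfies $\ZZ^t+O\ZZ^t=\ZZ^t+\ZZ v/2$. So there
are exactly $\binom t4$ lattices in this case, and they contribute
$\binom t42^{-n}$.
\par
If $d(\ZZ^t,L)>2$, then some basis vector $r'$ of $L$ lies outside $\ZZ^t[r]$.
It is not integral, because $\ZZ^t\cap L\subset\ZZ^t[r]$. So there are $O(t^8)$
possible pairs $(r,r')$. For each pair we use
$d(\ZZ^t,L)=2\,d(\ZZ^t[r],L)$ and apply Lemma~\ref{la:onevector} to $\ZZ^t[r]$
and $r'$. This bounds the contribution of the pair by $12\cdot4^{-n}$. The
total $O(t^84^{-n})$ is absorbed by the error term.
\end{proof}

\section{Decomposition of the moment operators}\label{sec:decomp}

We now match the terms of Proposition~\ref{prop:mean} with the elements of
$\cO_t$, and then deduce the first two theorems of the introduction.

\subsection{From alternating forms to rotations}
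Let $U\subset V$ and $B\in\Alt(U)$. There is a unique rational skew-adjoint
endomorphism $S$ of $U$ with
\[
B(a,b)+B_0(a,b)=a\cdot Sb\qquad(a,b\in U).
\]
The map $T=\frac12-S$ has positive determinant. Writing $y_U$ for the
orthogonal projection of $y$ to $U$, we define
\begin{equation}\label{eq:cayley}
O_{U,B}\,y=y-T^{-1}y_U .
\end{equation}
This extension of the Cayley transform goes back to Wall \cite{Wall}.

\begin{lemma}\label{la:cayley}
The map $(U,B)\mapsto O_{U,B}$ is a bijection onto $\cO_t$, and
\[
d(O_{U,B})=\nu(B)\,\covol(L_U)^2\,\det T .
\]
\end{lemma}

\begin{proof}
The map $O=O_{U,B}$ is the identity on $U^\perp$, which contains $\one$. On $U$
it sends $(\frac12-S)a$ to $-(\frac12+S)a$, a vector of the same length. So
$O\in\cO_t$. We recover $U$ as the image of $1-O$, and $T$ as the inverse of
$1-O$ on $U$. Conversely, for any $O\in\cO_t$ the image $U$ of $1-O$ is the
orthogonal complement of its kernel. Hence $U\subset V$, and $1-O$ has an
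inverse $T$ on $U$. We have $T+T^*=(1-O)^{-1}+(1-O^{-1})^{-1}=1$, so
$\frac12-T$ is skew-adjoint. This proves bijectivity.
\par
Put $L=L_U$, and let $L^*$ be its dual lattice in $U$. Since $L$ is primitive
in the unimodular lattice $\ZZ^t$, the projection $y\mapsto y_U$ maps $\ZZ^t$
onto $L^*$. For $y\in\ZZ^t$, formula \eqref{eq:cayley} shows that
$Oy\in\ZZ^t$ exactly if $y_U\in TL$. As $O\ZZ^t$ has covolume one, we obtain
\[
d(O)=d(O^{-1})=[L^*:L^*\cap TL].
\]
On the other hand, \eqref{eq:parity} gives $B(a,b)\equiv-a\cdot Tb\pmod\ZZ$ for
$a,b\in L$. Hence
\[
\nu(B)=[L:L\cap T^{-1}L^*]=[TL:L^*\cap TL].
\]
The quotient $d(O)/\nu(B)$ is therefore
$\covol(TL)/\covol(L^*)=\covol(L)^2\det T$.
\end{proof}

\begin{lemma}\label{la:integral}
With $F$ as in Lemma~\ref{la:fiber},
\[
\int_{U_\RR^{2n}}F\,e(\kappa_B)\de Z
=(\det T)^{-n}\,\langle\Phi,\Psi\circ O_{U,B}\rangle .
\]
\end{lemma}

\begin{proof}
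The integrand is $W(Q,P)\,e(P\cdot SQ)$. We insert \eqref{eq:ambiguity} and
integrate over $P\in U_\RR^n$. By Fourier inversion this imposes $x_U=-SQ$, and
we are left with
\[
\int_{U_\RR^n}\int_{(U_\RR^\perp)^n}
\ov{\Phi(w+TQ)}\;\Psi(w+TQ-Q)\de w\de Q .
\]
The substitution $y=w+TQ$ has Jacobian $(\det T)^n$, and $y-Q=O_{U,B}\,y$.
\end{proof}

\subsection{The moment formula and its range}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Let $t\le n+1$. For $\Phi=\Psi$ the integrand of \eqref{eq:defM} is
non-negative, and its integral is finite by Lemma~\ref{la:fiber} and
Proposition~\ref{prop:mean}. The Cauchy--Schwarz inequality then gives absolute
convergence in general. Combining the same two statements with
Lemmas~\ref{la:cayley} and~\ref{la:integral}, we find
\[
\langle\Phi,M_t\Psi\rangle
=\sum_{O\in\cO_t}d(O)^{-n}\langle\Phi,\Psi\circ O\rangle .
\]
This is \eqref{eq:moments}, because $d(O)=d(O^{-1})$. The operators $R(O)$ are
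unitary, so convergence in norm follows from Proposition~\ref{prop:count} if
$t\ge3$. For $t\le2$ we have $\cO_t=S_t$.
\par
Now let $t\ge n+2$. Use Iwasawa coordinates $g=(\xi+iY,k)$, where $\xi+iY$ lies
in the Siegel upper half space and $k$ in the maximal compact subgroup $K$.
With $z=(-u,v)$, formula \eqref{eq:defTheta} becomes, up to a phase,
\[
(\det Y)^{1/4}\sum_{m\in\ZZ^n}
e\big(\tfrac12(m+u)\cdot\xi(m+u)+v\cdot m\big)\,
\big(\omega(k)\psi\big)\big(Y^{1/2}(m+u)\big).
\]
The $\rmL^{2t}$-norm of a Fourier series in $v$ is at least the modulus of its
constant term. Integrating also over $u$ in the cube
$I=[-\frac12,\frac12]^n$ gives
\[
\int|\Theta_{g,z}(\psi)|^{2t}\de z\;\ge\;(\det Y)^{(t-1)/2}
\int_{Y^{1/2}I}|\omega(k)\psi(x)|^{2t}\de x .
\]
Let $\xi$ range over a unit box, and let $Y=yY_0$ with $y\ge1$ and $Y_0$ in a
compact neighbourhood of the identity among the positive matrices of
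determinant one. This region lies in a Siegel set, so it maps to
$\Gamma\backslash G$ with bounded multiplicity. As $y\to\infty$, the average
over $K$ of the last integral tends to
$\int_K\|\omega(k)\psi\|_{2t}^{2t}\de k>0$, uniformly in $Y_0$. The Haar
measure is $(\det Y)^{-n-1}\de\xi\de Y\de k$, and its radial part is
$y^{-n(n+1)/2}\de y/y$. Hence for some $y_0$,
\[
\int_{\cX_n}|\Theta_X(\psi)|^{2t}\de\mu\;\gg\;
\int_{y_0}^\infty y^{n(t-n-2)/2}\,\frac{\mathrm dy}{y}=\infty. \qedhere
\]
\end{proof}

\subsection{The relative error}

\begin{proof}[Proof of Theorem~\ref{thm:design}]
The estimate \eqref{eq:asymp} is Proposition~\ref{prop:count}. The function $d$
is invariant under $S_t$ on both sides, so $M_t=\Pi_tM_t\Pi_t$. By
\eqref{eq:moments} the self-adjoint operator $M_t-t!\,\Pi_t$ has norm at most
$t!\,\eps_{n,t}$. This gives \eqref{eq:approx} with $\eps=\eps_{n,t}$. The
$t$-th tensor power of the vacuum $\psi_0(x)=2^{n/4}e^{-\pi x\cdot x}$ is fixed
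by every $R(O)$. It is thus an eigenvector of $M_t$ with eigenvalue
$t!\,(1+\eps_{n,t})$, so no smaller $\eps$ is possible.
\par
For $t\ge3$ the reflection in $(1,1,-2,0,\dots,0)^\perp$ lies in
$\cO_t\setminus S_t$, so $\eps_{n,t}>0$. Since $\cO_t$ is countable, some point
$x\in(\RR^n)^t$ has trivial stabilizer. Take symmetric unit vectors $\Psi_j$
whose supports shrink to the finite set $S_tx$. For each $O\notin S_t$ we have
$\langle\Psi_j,R(O)\Psi_j\rangle=0$ for large $j$. By dominated convergence
$\langle\Psi_j,M_t\Psi_j\rangle\to t!$. Hence $M_t$ is not a multiple of
$\Pi_t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ancilla}]
The ensemble consists of the distributions
$\psi\mapsto\Theta_X(\psi\otimes\psi_0)$ with $X\in\cX_N$, where $\psi_0$ is
the vacuum on $N-n$ modes. Its moment operator is $J^*M_tJ$, where
$J\Psi=\Psi\otimes\psi_0^{\otimes t}$. The map $J$ is an isometry that commutes
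with the permutations of the copies. So \eqref{eq:approx} holds with error
$\eps_{N,t}$. Since $N\ge t-1$, the estimate \eqref{eq:asymp} gives
$\eps_{N,t}\ll t^42^{-N}$. This is at most $\eps$ if $C$ is large enough.
\end{proof}

\section{Shadow tomography}\label{sec:shadows}

In this section we prove Theorem~\ref{thm:shadows}. A direct use of
\eqref{eq:approx} would bound the variance only in terms of the trace norm of
$A$. To obtain the Hilbert--Schmidt norm we estimate each term of
\eqref{eq:moments} separately.

\subsection{The rotations of three copies}
The group $\cO_3$ is the rational orthogonal group of the plane $V$. Let $\tau$
be the transposition of the last two coordinates. Every element of $\cO_3$ is
either $s_v$ or $s_v\tau$, where $s_v$ is the reflection in $v^\perp$ and
$v=(a,b,c)$ is a primitive integer vector with $a+b+c=0$. The vector $v$ is
unique up to sign. With $\ell=\frac12\,v\cdot v=b^2+bc+c^2$ we have
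$s_vx=x-(x\cdot v)\,v/\ell$. It follows that
\begin{equation}\label{eq:entries}
d(s_v)=d(s_v\tau)=\ell,\qquad (s_v)_{23}=-\frac{bc}{\ell},\qquad
(s_v\tau)_{23}=1-\frac{b^2}{\ell}=-\frac{ac}{\ell}.
\end{equation}
These two elements lie in $S_3$ exactly if $abc=0$.

\begin{lemma}\label{la:HS}
Let $\rho$ be a projection of rank one and let $A$ be self-adjoint of finite
rank. If $O\in\cO_3$ and $O_{23}\ne0$, then
\[
\big|\Tr\big(R(O^{-1})\,(\rho\otimes A\otimes A)\big)\big|
\le|O_{23}|^{-n}\Tr A^2 .
\]
\end{lemma}

\begin{proof}
Let $\phi$ be a unit vector in the range of $\rho$, and let $k_A$ be the
integral kernel of $A$. With $y=Ox$ the trace equals
\[
\int_{(\RR^n)^3}\Big(\ov{\phi(x_1)}\,k_A(y_2,x_2)\Big)
\Big(\phi(y_1)\,k_A(y_3,x_3)\Big)\de x .
\]
The map $x\mapsto(x_1,x_2,y_2)$ has Jacobian $|O_{23}|^n$. Since
$x_3=\sum_iO_{i3}y_i$, the map $y\mapsto(y_1,x_3,y_3)$ has the same Jacobian.
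So each of the two factors has squared $\rmL^2$-norm $|O_{23}|^{-n}\Tr A^2$,
and the Cauchy--Schwarz inequality gives the claim.
\end{proof}

\subsection{The variance of the estimator}
For the operator $A=|\phi\rangle\langle\psi|$ put
$A(X)=\Theta_X(\phi)\ov{\Theta_X(\psi)}$, and extend this linearly. If
$n\ge2$, then Theorem~\ref{thm:moments} with $t=3$ shows that
$\psi\mapsto\Theta_X(\psi)$ extends to a bounded map
$\rmL^2(\RR^n)\to\rmL^6(\mu)$. By the singular value decomposition,
$A\mapsto A(X)$ then extends to a bounded map from the trace class to
$\rmL^3(\mu)$.

\begin{proof}[Proof of Theorem~\ref{thm:shadows}]
Let $n\ge2$. Both sides of the first inequality are continuous in the trace
norm and affine in $\rho$. So we may assume that $\rho$ and $A$ are as in
Lemma~\ref{la:HS}. Theorem~\ref{thm:moments} for $t=1,2,3$ gives
$\int\rho(X)\de\mu=1$ and
\begin{align*}
\int A(X)\rho(X)\de\mu&=\Tr A+\Tr(\rho A),\\
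\int A(X)^2\rho(X)\de\mu&=(\Tr A)^2+2\Tr A\Tr(\rho A)+\Tr A^2
+2\Tr(\rho A^2)+\Delta,
\end{align*}
where $\Delta$ is the contribution of $\cO_3\setminus S_3$. Expanding the
square, we find
\[
\int\hat A(X)^2\rho(X)\de\mu=\Tr A^2+2\Tr(\rho A^2)+\Delta .
\]
By Lemma~\ref{la:HS} and \eqref{eq:entries},
\[
|\Delta|\le\Tr A^2\sum_v\big(|bc|^{-n}+|ac|^{-n}\big),
\]
where $v$ runs up to sign over the primitive vectors with $a+b+c=0$ and
$abc\ne0$. The sum of $|bc|^{-n}$ over all coprime pairs of non-zero integers,
taken up to a common sign, is $2\zeta(n)^2/\zeta(2n)=f_n/2$. The condition
$a\ne0$ removes the pair $(1,-1)$. The sum of $|ac|^{-n}$ is the same by
symmetry. Hence $|\Delta|\le(f_n-2)\Tr A^2$, which proves the first inequality.
The second follows from $f_n\le f_2=10$ and $\Tr(\rho A^2)\le\Tr A^2$.
\par
For $n=1$ and $\rho=A=|\psi\rangle\langle\psi|$, the integrand is
$(|\Theta_X(\psi)|^2-1)^2\,|\Theta_X(\psi)|^2$. Its integral is infinite by
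Theorem~\ref{thm:moments} with $t=3$.
\end{proof}

\end{document}
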